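\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Gam}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Galois conjugation of lattice points]
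{Galois conjugation of the lattice points of the moduli space of curves
via two small loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattice points of $\cM_{g,n}$, which are counted by the Eynard-Orantin
recursion, are dessins d'enfants. We prove in every genus that almost all
lattice points with given large generic perimeters become Galois conjugate
to one another once two small loops are attached at suitable rational
positions. We determine the order of magnitude of the degree of the resulting
field of moduli, with a lower bound given by $\psi$-class intersection
numbers. A positive proportion of the Galois orbit is equidistributed with
respect to Kontsevich's volume form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

\emph{How much of a metric ribbon graph is preserved by the absolute Galois
group?} We show that after a perturbation of bounded complexity,
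essentially nothing is preserved except the genus and the perimeters.

A ribbon graph of type $(g,n)$ is a connected graph that cuts a closed
oriented surface of genus $g$ into $n$ labeled disks, its faces.
Vertices have valence at least $3$. Such a graph with
positive integral edge lengths is a \emph{lattice point} of $\cM_{g,n}$.
It determines a clean Belyi morphism \cite{MP}, and hence
$\Gal(\Qbar/\bQ)$ permutes the lattice points with given perimeters
$b=(b_1,\dots,b_n)$. Their automorphism-weighted number $N_{g,n}(b)$
was introduced by Norbury \cite{N}, and its Laplace transform
satisfies the Eynard-Orantin recursion \cite{CMS}.
Dumitrescu, Mulase, Safnuk and Sorkin \cite{DMSS} derived the spectral curve
$x=z+1/z$ of this recursion from the enumeration of clean Belyi
morphisms. Their enumerative program has since been carried much further;
see \cite{DOSS,KZ}. Our subject is the Galois action on the finite sets
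that the recursion counts.

Throughout the paper $n\ge1$, $2g-2+n>0$, and $(g,n)\ne(0,3)$.
We write $|b|=b_1+\cdots+b_n$, and say that $b$ is \emph{$L$-generic} if
\begin{equation}
\label{eq:generic}
|\eps_1b_1+\cdots+\eps_nb_n|\ge L
\qquad\text{for every nonzero }\eps\in\{0,1,-1\}^n.
\end{equation}
Let $K_1\ne K_2$ be odd primes and $K=K_1K_2$. We perturb a trivalent lattice
point $\Gam$ as follows.
\begin{itemize}
\item Choose points $x_1$ and $x_2$ on the boundary of face $1$, such that the
distance from $x_k$ to the vertices is a rational number with exact
denominator $K_k$.
\item Inside face $1$, attach a loop of length $m_1=1$ at $x_1$, and a
loop of length $m_2=15$ at $x_2$. Each loop encloses a new face.
\item Multiply all lengths by $K$.
\end{itemize}
The result is a lattice point of $\cM_{g,n+2}$, which we denote by
$\Gam(x_1,x_2)$. The two loops are negligible in comparison with $\Gam$
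when $b$ is large. Our main result is

\begin{thm}
\label{thm:main}
There is a constant $L=L(g,n)$ with the following property. Let
$b\in\bZ_+^n$ be $L$-generic, with $|b|$ even, and let $K_1\ne K_2$ be primes
that are sufficiently large in terms of $b$. Then all the dessins
$$
\Gam(x_1,x_2)
$$
are Galois conjugate to one another. Here $\Gam$ runs over all trivalent
lattice points of type $(g,n)$ with perimeters $b$ and with edge lengths at
least $7$, and $(x_1,x_2)$ runs over all choices as above.
\end{thm}

The constants $7$ and $15$ are not optimized.
For $n=1$ and large even $b$, every trivalent graph of genus $g$ with one
face appears in this single Galois orbit, with almost every
integral metric of perimeter $b$.

For the next two statements, fix $\beta\in\bR_+^n$ with $|\beta|=1$
such that $\eps\cdot\beta\neq0$ for all $\eps$ as in (\ref{eq:generic}).
Let $b$ run through a sequence with $|b|$ even, $|b|\to\infty$, and
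$b/|b|\to\beta$. For each $b$ choose primes as in the theorem, and let $O_b$
be the Galois orbit it provides. Then $|O_b|$ is the degree of the field of
moduli of any of these dessins.

\begin{cor}
\label{cor:degree}
Let $\varphi(K)=(K_1-1)(K_2-1)$. There is a constant $C=C(g,n)$ such that
\begin{equation}
\label{eq:degree}
\frac{1-o(1)}{2^{5g-6+2n}}\;b_1^2
\sum_{d_1+\cdots+d_n=3g-3+n}
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_{g,n}
\prod_{i=1}^n\frac{b_i^{2d_i}}{d_i!}
\;\le\;\frac{|O_b|}{\varphi(K)}\;\le\;C\,|b|^{6g-4+2n}.
\end{equation}
The two sides have the same order of magnitude.
\end{cor}

A dessin in $O_b$ has an underlying curve with $n+2$ marked points.
Forgetting the last two, we obtain a single Galois orbit in
$\cM_{g,n}(\Qbar)$. Let $\delta_b$ be the uniform probability measure on it.
Let $\mu_\beta$ be the probability measure on $\cM_{g,n}$ defined by
Kontsevich's volume form with perimeters $\beta$ \cite{K}.

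\begin{cor}
\label{cor:measure}
The curves underlying the dessins of Theorem~\ref{thm:main} become
equidistributed in $\cM_{g,n}$ with respect to $\mu_\beta$. There is
$c=c(g,n,\beta)>0$ such that
$$
\liminf\int F\,d\delta_b\;\ge\;c\int F\,d\mu_\beta
$$
for every continuous function $F\ge0$ with compact support.
\end{cor}

The Galois action is faithful on plane trees, by a theorem of Lenstra
\cite{Sch}, and on the dessins of any fixed genus \cite{GG}. Much of the
literature seeks invariants that \emph{separate} orbits \cite{W,Zap}.
Information on the size of the orbits is available for special families, such
as the trees that Pakovich relates to torsion points \cite{P}.
Theorem~\ref{thm:main} is a combinatorial criterion for two
dessins to \emph{be} conjugate, valid in every genus. We are not aware of an
earlier criterion of this kind for general trivalent ribbon graphs.

\emph{Why do two loops make a difference?} A lattice point is
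rigid. In contrast, the base point of each loop is a simple critical point
whose critical value is free to move. The perturbed graphs therefore lie on
a two-dimensional Hurwitz space. We prove that they lie on a single
component. The short loop carries units of length from one edge to another,
and the long loop performs Whitehead moves. Rational positions of the
loops correspond to torsion points of $\bG_m^2$, and there the cyclotomic
Hilbert irreducibility theorem of Dvornicich and Zannier \cite{DZ,Zan} turns
monodromy into Galois conjugacy.

Several ideas here are borrowed. The passage from the connectedness of a
Hurwitz space to arithmetic by specialization is the method of
\cite{FV,RV}; see also \cite{R}. The general connectedness theorems
used there require many branch points, the number depending on the group,
whereas we have only two moving branch points in arbitrarily large degree.
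Composition with a Chebyshev polynomial is an instance of the
extension of Belyi maps studied in \cite{W}. Our sliding operation is an
isoperiodic deformation in the sense of \cite{CDF,McM}, and its effect on edge
lengths resembles the combinatorial twist flow of \cite{ABCGLW}.

We should say what we have not achieved. We give no estimate of how large the
primes must be, and we describe only a positive proportion of the orbit. Above
all, we have not been able to remove the loops.

\begin{quest}
For large generic perimeters with no common divisor, do almost all of
the trivalent lattice points themselves form one Galois orbit?
\end{quest}

The paper is arranged as follows. In Section~\ref{sect:Hurwitz} we define
the Hurwitz space and describe paths in it by deformations of ribbon graphs.
Section~\ref{sect:loops} contains the connectedness theorem.
We prove Theorem~\ref{thm:main} in Section~\ref{sect:Galois}, and the two
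corollaries in Section~\ref{sect:degree}. Elementary facts on incidence
matrices are collected in the appendix.

\section{Height functions on ribbon graphs and the Hurwitz space}
\label{sect:Hurwitz}

We write $\|x\|$ for the distance from $x\in\bR$ to the nearest integer.

\begin{Def}
Let $G$ be a metric ribbon graph with integral perimeters. A
\emph{height function} is a continuous map $h:G\to[0,\frac12]$ such that
the boundary of every face has an arc length parameter $x$ with $h=\|x\|$.
\end{Def}

At a vertex with $0<h<\frac12$ the half-edges go alternately up and down, so
the valence is even. Attach a half-infinite cylinder with coordinate
$w=x+iy$, $y\ge0$, to the boundary of each face, and add a point $p_i$ at its
end. We obtain the compact Riemann surface $C$ whose Strebel graph is $G$
\cite{MP,Str}. Across an edge the coordinate changes by $w\mapsto\pm w+a$ with
$a\in\bZ$. Therefore
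\begin{equation}
\label{eq:f}
f=\cos2\pi w
\end{equation}
is a meromorphic function on $C$, and $f^{-1}([-1,1])=G$. The order of its
pole at $p_i$ is the perimeter of face $i$. At a point of $G$ of valence $v$,
where interior points of edges have valence $2$, the ramification index is
$v$ if $h\in\{0,\frac12\}$, and $v/2$ otherwise. Conversely, every covering of
the type defined below whose finite critical values lie in $[-1,1]$
arises in this way.

Fix $b\in\bZ_+^n$ with $|b|$ even. Let $\bu_1,\dots,\bu_n$ be the standard
basis of $\bZ^n$, and put
$$
B=b+(m_1+m_2)\bu_1 .
$$

\begin{Def}
The Hurwitz space $\cH$ parametrizes the connected coverings $f:C\to\bP^1$ of
genus $g$ that have the ramification listed in Table~\ref{tab:H} and no other.
The poles are labeled, and $(c_1,c_2)$ varies in
$$
U=\{(c_1,c_2)\in\bC^2\;|\;c_1,c_2\neq\pm1,\ c_1\neq c_2\}.
$$
\end{Def}

\begin{table}[htb]
\centering
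\begin{tabular}{|c||l|}
\hline
$\infty$ & poles of orders $B_1,\dots,B_n,m_1,m_2$\\
\hline
$1$ & $4g-4+2n$ points of index $3$, all others of index $2$\\
\hline
$-1$ & all points of index $2$\\
\hline
$c_k$, $k=1,2$ & one point $y_k$ of index $2$, all others unramified\\
\hline
\end{tabular}
\bigskip
\caption{The ramification data of $\cH$.}
\label{tab:H}
\end{table}

These coverings have no automorphisms, because they have a labeled simple
pole. The map $\cH\to U$ is finite \'etale and defined over $\bQ$, and the
Galois action on $\cH(\Qbar)$ is the conjugation of coverings \cite{FV,RW}.

The points of $\cH$ with $c_1,c_2\in(-1,1)$ are the graphs of type $(g,n+2)$
with a height function and perimeters $(B,m_1,m_2)$ whose vertices are as
follows. There are two $4$-valent vertices $y_1,y_2$, of distinct heights in
$(0,\frac12)$, and all other vertices are trivalent of height $0$.
We call these graphs \emph{admissible}. We also use the covering space
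\begin{equation}
\label{eq:Hhat}
\hH=\{(f,w_1,w_2)\in\cH\times\bC^2\;|\;c_k(f)=\cos2\pi w_k,\ k=1,2\}.
\end{equation}
It is Galois over $\cH$ with group $D\times D$, where
$D=\{w\mapsto\pm w+a\;|\;a\in\bZ\}$.

We need two operations on graphs.

\begin{Def}
To \emph{slide} $y_k$ is to lengthen two opposite half-edges at $y_k$ by $t$
and to shorten the other two by $t$.

Suppose that a graph has a $5$-valent vertex of height $0$. To \emph{resolve}
it along three consecutive half-edges $(\al,\al',\al'')$ is to move these onto
a new $4$-valent vertex $y_k$, joined to the remaining trivalent vertex by a
new edge of length $t$. At the same time we lengthen $\al'$ by $t$ and shorten
$\al$ and $\al''$ by $t$.
\end{Def}

Both operations preserve the perimeters, and the height function extends to
the new graph. A $5$-valent vertex has five resolutions, and increasing $t$ in
any of them is a slide. During a slide the height of $y_k$ is $\|w_k\|$,
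where $w_k$ is real and varies with unit speed. The heights of the other
vertices do not change. A slide is thus a path in $\hH$, except at the moments
when $w_k\in\frac12\bZ$ or $w_1\pm w_2\in\bZ$.

\begin{lem}
\label{lem:local}
Let $w_k$ pass through such an exceptional value $w_0$, the other coordinate
being fixed and not in $\frac12\bZ$. Let $G_0$ be the graph at that moment.
\begin{enumerate}
\item If no edge collapses, then the points just before and just after this
moment lie in the same component of $\hH$.
\item Suppose that $y_1$ and $y_2$ have merged into a $6$-valent vertex
through the collapse of one edge. Then all admissible graphs that tend to
$G_0$ in this way, with $w_k$ on either side of $w_0$, lie in the same
component of $\hH$.
\item Suppose that $y_k$ and a trivalent vertex have merged into a $5$-valent
vertex through the collapse of one edge. Then its five resolutions, each with
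$w_k$ on either side of $w_0\in\bZ$, lie in the same component of $\hH$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_0$ be the covering defined by $G_0$, and let $\Delta$ be a small disk
around $c_0=\cos2\pi w_0$. The graphs in question differ from $G_0$ only in a
small tree around $y_k$, and the cyclic order of the half-edges leaving this
tree is unchanged. Hence the coverings agree with $f_0$ outside the component
of $f_0^{-1}(\Delta)$ that contains $y_k$.

If $c_0\neq\pm1$ and no edge collapses, then $y_k$ is a simple
critical point of $f_0$ distinct from the other one. There is exactly one such
covering for each $c_k\in\Delta\setminus\{c_0\}$, and the assertion follows.

In the other cases let $\sigma$ be the cycle of the monodromy of $f_0$ at
$y_k$. The coverings with a given $c_k\in\Delta\setminus\{c_0\}$ correspond to
the factorizations $\sigma=\sigma'\tau$, where $\tau$ is a transposition and
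$\sigma'$ has the following cycle type.
$$
\begin{array}{c|c|c|c}
\text{case}&\text{length of }\sigma&\text{type of }\sigma'
&\text{number of factorizations}\\
\hline
(1)&4&(2,2)&2\\
(2)&3&(2,1)&3\\
(3)&5&(3,2)&5
\end{array}
$$
One turn of $c_k$ around $c_0$ conjugates the factorization by
$\sigma^{\pm1}$, and so permutes the factorizations cyclically.
In case (2) the map $w_k\mapsto c_k$ is a local isomorphism, which proves the
assertion.

In cases (1) and (3), a half turn of $w_k$ around $w_0$ is a full turn of
$c_k$. It changes the side of $w_0$ and advances the factorization by one
step. Since $5$ is odd, all ten pairs of a side and a factorization are
connected in case (3). In case (1), label the sheets by the four half-edges at
$y_k$, so that $\sigma=(1\,2\,3\,4)$. Then $\tau$ exchanges the two half-edges
along which $f$ moves away from $c_0$. It is $(1\,3)$ on one side of the
exceptional moment and $(2\,4)$ on the other. Thus a half turn joins the two
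parts of the slide.
\end{proof}

\section{Moving the loops}
\label{sect:loops}

For a ribbon graph $\Gam$ of type $(g,n)$, let $A_\Gam$ be the edge-face
incidence matrix. The column of an edge lying between the faces $i$ and $j$
is $\bu_i+\bu_j$, so a metric $\ell$ has perimeters $A_\Gam\ell$. We identify
an edge with the corresponding basis vector in the space of metrics.
An inequality $\ell\ge r$ refers to all edges.

\begin{Def}
A \emph{state} $(\Gam,\ell,i,j)$ consists of a trivalent ribbon graph $\Gam$
of type $(g,n)$, an integral metric $\ell$, and two faces $i,j$, possibly equal,
such that
$$
A_\Gam\ell+m_1\bu_i+m_2\bu_j=B .
$$
It is \emph{good} if $\ell\ge7$, and \emph{deep} if $\ell\ge100$.
\end{Def}

The graph $\Gam$ has a height function that vanishes at the vertices. Choose
two points of distinct heights in $(0,\frac12)$ on the boundaries of the faces
$i$ and $j$. Attach there, inside these faces, loops of lengths $m_1$ and
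$m_2$. The height function extends over the loops because their lengths are
integers. We obtain an admissible graph, called a \emph{decoration} of the
state. The graphs of Theorem~\ref{thm:main}, before multiplication by $K$,
are decorations of good states with $i=j=1$.

\begin{lem}
\label{lem:decoration}
All decorations of a state lie in the same component of $\cH$.
\end{lem}

\begin{proof}
Moving the base point of a loop along an edge is a slide. When the loop reaches
a corner of its face, a $5$-valent vertex appears. Two of its resolutions put
the loop on the two sides that form this corner. So by Lemma~\ref{lem:local}
a loop can travel around its face. It can pass the other loop when that one
lies on the opposite side of an edge, by part (2) of the same lemma. It never
has to overtake the other loop on the same side, because the configuration
space of two labeled points on a circle is connected.
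\end{proof}

We call two states \emph{equivalent} if their decorations lie in the same
component of $\cH$. The next lemma provides the basic move.

\begin{lem}[Crossing]
\label{lem:cross}
Let $\al_1,\al_2,\al_3$ be the half-edges at a vertex of a state, listed in
either cyclic direction. Suppose that the $k$-th loop is in the face containing
the corner $\al_3\al_1$, and that $\ell\ge m_k+1$. Move this loop to the face
containing the corner $\al_1\al_2$, lengthen $\al_3$ by $m_k$, and shorten
$\al_2$ by $m_k$. The new state is equivalent to the old one.
\end{lem}

\begin{proof}
Place the other loop outside the initial segment of $\al_2$ of length $m_k$.
Bring the $k$-th loop, with half-edges $\lam$ and $\lam'$, into the corner.
We have a $5$-valent vertex with the cyclic order
$(\lam,\lam',\al_1,\al_2,\al_3)$. Resolve it along $(\al_2,\al_3,\lam)$, and
call the new edge $\nu$. The two vertices are
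\begin{equation}
\label{eq:bigon}
y_k=(\al_2,\al_3,\lam,\nu),\qquad z=(\lam',\al_1,\nu).
\end{equation}
At time $t$ the edge $\nu$ has length $t$ and the edge $\lam\lam'$ has length
$m_k-t$. The half-edge $\al_3$ has gained $t$, and $\al_2$ has lost $t$. The
first edge to collapse is $\lam\lam'$, at $t=m_k$. This produces the $5$-valent
vertex $(\nu,\al_2,\al_3,\al_1,\nu)$, in which $\nu$ is a loop of length $m_k$
in the corner $\al_1\al_2$. Lemma~\ref{lem:local} completes the proof.
\end{proof}

Let $e$ and $e'$ be two sides of the same face $F$, and suppose that the $k$-th
loop lies in the face across $e$. List the consecutive sides
$e=e_0,e_1,\dots,e_r=e'$ of $F$. At the corner of $F$ between $e_{s-1}$ and
$e_s$, apply Lemma~\ref{lem:cross} with $\al_3$ on $e_{s-1}$ and $\al_2$ on
$e_s$. After $s$ crossings the metric is $\ell+m_k(e_0-e_s)$, and the loop lies
across $e_s$. Hence, \emph{provided that $\ell\ge2m_k+1$}, we have an
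equivalence
\begin{equation}
\label{eq:step}
(\ell,\ \text{loop across }e)\;\sim\;
\big(\ell+m_k(e-e'),\ \text{loop across }e'\big).
\end{equation}
Thus the loop can follow any walk $a_1,a_2,\dots,a_{2r}$ of even length
in the dual graph. This adds
$$
m_k(a_1-a_2+\cdots+a_{2r-1}-a_{2r})
$$
to the metric, and is allowed as long as the metric is at least $2m_k+1$
before each pair of steps.

The dual graph is connected, and it contains a closed walk of length $3$
around each vertex of $\Gam$. So any two faces are joined by a walk of even
length. A shortest such walk never visits a face twice at times of the same
parity. It therefore uses each edge at most twice with the negative sign.
We obtain the following.

\begin{lem}[Transport]
\label{lem:transport}
If $\ell\ge4m_k+1$, then the $k$-th loop can be moved to any face. The change
of the metric depends only on the chosen walk, and no edge loses more than
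$2m_k$.
\end{lem}

\begin{prop}
\label{prop:cell}
Two good states $(\Gam,\ell,i,j)$ and $(\Gam,\ell',i',j)$ are equivalent.
\end{prop}

\begin{proof}
By transporting the first loop, we may assume that $i=i'$ and
$\ell,\ell'\ge5$. Then $v=\ell'-\ell$ satisfies $A_\Gam v=0$. Replace each edge
$e$ of the dual graph by $|v_e|$ copies, colored by the sign of $v_e$. At each
vertex the two colors have the same degree. So this multigraph decomposes into
closed trails whose colors alternate, and $v$ is the sum of their signed
vectors. Any partial sum of the signed edges, added to $\ell$, lies between
$\ell$ and $\ell'$ in every coordinate. In particular it is at least $5$.

We add the trails one at a time. Transport the first loop from face $i$ to a
face at which the trail starts with a positive edge. Let the loop follow the
trail, and then undo the transport. While it follows the trail the metric is at
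least $5-2=3$, so (\ref{eq:step}) applies. The net effect is to add the vector
of the trail to the metric.
\end{proof}

The role of the second loop is to change the graph itself.

\begin{lem}[Whitehead move]
\label{lem:wall}
Let $\eta$ be an edge of $\Gam$ with distinct ends, and let $\Gam'$ be obtained
from $\Gam$ by the Whitehead move on $\eta$. Write the cyclic orders at the
ends of $\eta$ as $(\al_1,\eta,\al_3)$ and $(\eta,\gam_1,\gam_2)$. Consider a
state on $\Gam$ in which $\eta$ has length $7$, all other edges have length at
least $100$, and $j$ is the face containing the corner $\al_3\al_1$. It is
equivalent to a good state on $\Gam'$.
\end{lem}

\begin{proof}
Every face has a side other than $\eta$. Place the first loop near the middle
of such a side. Begin the crossing (\ref{eq:bigon}) with the second loop and
$\al_2=\eta$. This time $\eta$ collapses first, at $t=7$, and gives the
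$5$-valent vertex
$$
(\al_3,\lam,\nu,\gam_1,\gam_2).
$$
Resolve it along $(\lam,\nu,\gam_1)$, and call the new edge $\rho$. We now have
three vertices
$$
y_2=(\lam,\nu,\gam_1,\rho),\qquad z'=(\gam_2,\al_3,\rho),\qquad
z=(\lam',\al_1,\nu).
$$
As we slide, $\nu$ and $\rho$ grow while $\lam\lam'$ and $\gam_1$ shrink. After
a further time $m_2-7=8$ the edge $\lam\lam'$ collapses, and $y_2$ merges with
$z$ into
$$
(\nu,\gam_1,\rho,\al_1,\nu).
$$
Here $\nu$ is a loop of length $15$. Deleting it leaves the trivalent vertices
$(\al_1,\gam_1,\rho)$ and $(\gam_2,\al_3,\rho)$, which describe $\Gam'$. The
edge $\rho$ has length $8$, and all other edges have length at least $92$.
By Lemma~\ref{lem:local} we have stayed in one component of $\cH$.
\end{proof}

We say that a ribbon graph \emph{supports} $b$ if it has a positive real metric
with perimeters $b$. From now on $b$ is $L$-generic, where $L\ge100$ is the
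constant of Lemma~\ref{lem:round}.

\begin{thm}
\label{thm:connected}
All good states whose graph supports $b$ are equivalent.
\end{thm}

\begin{proof}
Let $\Gam$ be a trivalent graph that supports $b$. By Lemma~\ref{lem:round}
there is a deep state on $\Gam$ for every pair $(i,j)$. Starting from a deep
state, Lemma~\ref{lem:transport} moves the second loop to any face, and the
resulting state is good. Together with Proposition~\ref{prop:cell}, this shows
that all good states on $\Gam$ are equivalent.

Next suppose that the contraction $\Gam/\eta$ also supports $b$. Let $j$ be the
face specified in Lemma~\ref{lem:wall}, and apply Lemma~\ref{lem:round} to
$\Gam/\eta$ with
$$
b'=B-m_1\bu_1-m_2\bu_j-7A_\Gam\eta .
$$
We obtain a state satisfying the hypothesis of Lemma~\ref{lem:wall}.
Hence the good states on $\Gam$ and on $\Gam'$ are equivalent.

It remains to see that such Whitehead moves connect all trivalent graphs
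supporting $b$. The space of marked metric ribbon graphs with perimeters $b$ is
homeomorphic to the Teichm\"uller space $\bR^{6g-6+2n}$ \cite{H,Loo,Str}.
By Lemma~\ref{lem:round}, the cell of a graph with $r$ edges has
dimension $r-n$. The cells of codimension at least $2$ form a closed set of
topological codimension at least $2$. Its complement is connected
\cite[Chapter~IV]{HW}. This complement consists of the trivalent cells and the
cells of the graphs with one $4$-valent vertex. A cell of the second kind is
adjacent exactly to the two trivalent graphs that contract onto it. The
assertion follows.
\end{proof}

We denote by $\cH^0$ the component of $\cH$ that contains the decorations of
these states.

\section{Specialization at roots of unity}
\label{sect:Galois}

To obtain Belyi morphisms we specialize $c_k$ to the cosine of a
rational multiple of $2\pi$. For this purpose we need more than the
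connectedness of $\cH^0$.

\begin{prop}
\label{prop:pullback}
The inverse image $\hH^0$ of $\cH^0$ in $\hH$ is connected.
\end{prop}

\begin{proof}
Let $X$ be a component of $\hH^0$, and $S\subset D\times D$ its stabilizer.
We must show that $S=D\times D$. Note that $X$ maps onto $\cH^0$.

Take a deep state whose graph supports $b$. Put the $k$-th loop in a corner and
the other loop near the middle of an edge, and call this graph $G_0$. By
Lemma~\ref{lem:local}(3) there is $w_0\in\bZ$ such that $X$ contains the
resolutions of $G_0$ with $w_k$ on both sides of $w_0$. Thus $S$ contains the
reflection about $w_0$ in the $k$-th factor.

Now perform three successive crossings around this vertex. Each half-edge is
lengthened once and shortened once, so we return to $G_0$. Each crossing takes
time $m_k$. By Lemma~\ref{lem:local}(1) the coordinate $w_k$ moves
monotonically during a crossing, and by Lemma~\ref{lem:local}(3) we may choose
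its direction each time. With the directions $+,+,-$ we come back to $G_0$ at
$w_k=w_0+m_k$, the other coordinate being unchanged. Hence $S$ contains the
translation by $m_k$ in the $k$-th factor. Since $m_1=1$, it follows that
$D\times\{1\}\subset S$.

Next move the second loop along a side $e$ of its face, from one corner to the
next. We may move the first loop out of its way, since this affects only $w_1$.
The coordinate $w_2$ changes by $\pm\ell(e)$, and both corners contribute
reflections to $S$. So $S$ contains the translation by $2\ell(e)$ in the second
factor. This holds for every good state on our graph.

Choose a crossing in which $\al_2$ and $\al_3$ belong to different edges, and
let $e$ be the edge of $\al_2$. Take a deep state in which the first loop is in
position for this crossing, and the face $j$ borders $e$. Comparing the states
before and after the crossing, we obtain the translations by $2\ell(e)$ and
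$2\ell(e)-2$. Since $m_2$ is odd, $S$ contains the translation by $1$ in the
second factor. Therefore $\{1\}\times D\subset S$.
\end{proof}

For a number field $\kappa$, let $\kappa^c$ be the field obtained by adjoining
all roots of unity. We use the following result of Zannier, which builds on
\cite{DZ}.

\begin{thm}[{\cite[Theorem~2.1]{Zan}}]
\label{thm:Zannier}
Let $\pi:Y\to\bG_m^r$ be a dominant morphism of finite degree defined over
$\kappa^c$. Suppose that for every $N\ge1$ the pull-back of $Y$ by the $N$-th
power map of $\bG_m^r$ is geometrically irreducible. Then there is a finite
union $\mathcal{E}$ of proper torsion cosets with the following property. If
$\zeta\notin\mathcal{E}$ is a torsion point and $\pi(u)=\zeta$, then
$[\kappa^c(u):\kappa^c]=\deg\pi$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa$ be a number field over which $\cH^0$ is defined, and put
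$$
Y=\Big\{(f,s_1,s_2)\in\cH^0\times\bG_m^2\;\Big|\;
c_k(f)=\tfrac12\big(s_k+s_k^{-1}\big),\ k=1,2\Big\}.
$$
It is finite \'etale over a dense open subset of $\bG_m^2$. Its pull-back by
the $N$-th power map is the image of $\hH^0$ under $s_k=e^{2\pi iw_k/N}$.
This pull-back is smooth, and it is connected by
Proposition~\ref{prop:pullback}. So Theorem~\ref{thm:Zannier} applies.

Let $Z$ be the set of pairs $(\zeta_1,\zeta_2)$ with $\zeta_k$ a primitive
$K_k$-th root of unity. The set $\mathcal{E}$ is contained in finitely many
subgroups $s_1^{a_1}s_2^{a_2}=1$ with $(a_1,a_2)\neq(0,0)$. If the distinct
primes $K_1$ and $K_2$ exceed all $|a_k|$, then $Z$ does not meet
$\mathcal{E}$. Each fiber of $Y$ over $Z$ is then a single orbit of
$\Gal(\Qbar/\kappa^c)$. If moreover $K_1$ and $K_2$ are unramified in
$\kappa$, then $\Gal(\Qbar/\kappa)$ acts transitively on $Z$. Consequently, all
coverings $f\in\cH^0$ with
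\begin{equation}
\label{eq:torsion}
c_k(f)=\cos\frac{2\pi j_k}{K_k},\qquad 0<j_k<K_k,\quad k=1,2,
\end{equation}
are Galois conjugate.

Let $G$ be the graph $\Gam(x_1,x_2)$ before multiplication by $K$. Its covering
$f$ lies in $\cH^0$ by Theorem~\ref{thm:connected}, and satisfies
(\ref{eq:torsion}). The flat coordinate of $\Gam(x_1,x_2)$ is $Kw$. Hence its
clean Belyi morphism is
\begin{equation}
\label{eq:Belyi}
\sin^2(\pi Kw)=\frac{1-T_K(f)}{2},
\end{equation}
where $T_K$ is the Chebyshev polynomial. Since $T_K$ has rational coefficients,
conjugate coverings $f$ give conjugate Belyi morphisms. This proves the theorem.
\end{proof}

\begin{rem}
The proof applies to other rational positions. Let $(\theta_1,\theta_2)$ be any
pair of distinct rational numbers in $(0,\frac12)$ such that
$(e^{2\pi i\theta_1},e^{2\pi i\theta_2})\notin\mathcal{E}$. Then the
decorations with these heights of all the states in
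Theorem~\ref{thm:connected} are conjugate.
\end{rem}

\section{The field of moduli and the $\psi$-class intersection numbers}
\label{sect:degree}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
We first show that the lattice points excluded in Theorem~\ref{thm:main} are
negligible. A graph that supports $b$ has an incidence matrix of rank $n$. If
it is not trivalent, it has at most $6g-7+3n$ edges, and so it carries
$O(|b|^{6g-7+2n})$ lattice points. Now consider a trivalent lattice point with
an edge of length at most $6$. The columns of the other edges still have rank
$n$. Otherwise Lemma~\ref{lem:rank} would give $|\eps\cdot b|\le12$, contrary
to (\ref{eq:generic}). Hence the same bound holds for these lattice points.

The boundary of face $1$ contains $b_1(K_k-1)$ possible points $x_k$, and the
automorphism group of the metric graph acts freely on this boundary. The data
$(\Gam,x_1,x_2)$ can be recovered from $\Gam(x_1,x_2)$. So the number of
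distinct dessins in Theorem~\ref{thm:main} is
\begin{equation}
\label{eq:count}
\varphi(K)\,b_1^2\,\Big(N_{g,n}(b)+O\big(|b|^{6g-7+2n}\big)\Big).
\end{equation}
By \cite{N}, for even $|b|$ the function $N_{g,n}(b)$ is a quasi-polynomial
with leading part
$$
\frac{1}{2^{5g-6+2n}}\sum_{d_1+\cdots+d_n=3g-3+n}
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_{g,n}
\prod_{i=1}^n\frac{b_i^{2d_i}}{d_i!}.
$$
This gives the lower bound in (\ref{eq:degree}).

For the upper bound, note that every dessin in $O_b$ has the form
(\ref{eq:Belyi}) for some $f\in\cH$ satisfying (\ref{eq:torsion}). There are
$\varphi(K)/4$ possible pairs $(c_1,c_2)$. We fix one, and count the admissible
graphs over it.

Such a graph has $6g-2+3n$ edges, and its height function is determined by its
metric. Each edge length lies in one of a bounded number of cosets of $\bZ$,
determined by the heights of the ends. At least two edges border the last two
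faces, and all such edges together have length at most $16$. The columns of the
remaining edges have rank $n$ on the first $n$ faces. Otherwise
Lemma~\ref{lem:rank} would give $|\eps\cdot B|\le16$, and hence
$|\eps\cdot b|\le32$. Thus at most $6g-4+3n$ unbounded lengths are subject to
$n$ independent equations. There are $O(|b|^{6g-4+2n})$ solutions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:measure}]
On each trivalent cell, Kontsevich's volume form is a constant multiple of the
quotient of the Euclidean measure on the edge lengths by that on the
perimeters. The constant does not depend on the cell \cite{CMS,K}. Moreover
$A_\Gam$ maps the integral vectors onto the same lattice for every trivalent
$\Gam$, by Lemma~\ref{lem:rank}. Therefore the lattice points, rescaled by
$1/|b|$, become equidistributed with respect to $\mu_\beta$. By
(\ref{eq:count}), the same is true of the graphs $\Gam$ underlying the dessins
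$\Gam(x_1,x_2)$.

We need to compare the curves of $\Gam$ and of $\Gam(x_1,x_2)$. Discard an
arbitrarily small proportion of the dessins, so that the rescaled edge lengths
are bounded below, and so are the rescaled distances of $x_1$ and $x_2$ from
each other and from the vertices. The rescaled loops have lengths tending to
$0$. The Strebel homeomorphism extends continuously to perimeter vectors with
some entries equal to $0$, a face of perimeter $0$ becoming a marked vertex
\cite{Loo}. Hence, after the last two marked points are forgotten, the two
curves are uniformly close in $\cM_{g,n}$. This proves the first assertion.

By (\ref{eq:count}) and the upper bound in (\ref{eq:degree}), the dessins
$\Gam(x_1,x_2)$ form a proportion of $O_b$ that is bounded below by some $c>0$.
The map $O_b\to\cM_{g,n}(\Qbar)$ is Galois equivariant, so it sends the uniform
measure to $\delta_b$. The second assertion follows.
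\end{proof}

\begin{rem}
The orbit does contain dessins of other shapes. If we resolve the vertex
$(\lam,\lam',\al_1,\al_2,\al_3)$ along $(\al_1,\al_2,\al_3)$, the loop hangs at
the end of a stalk, whose length can become comparable to $|b|$. This is why
Corollary~\ref{cor:measure} gives only an inequality for the whole orbit.
\end{rem}

\appendix

\section{Integral solutions of the perimeter equations}

\begin{lem}
\label{lem:rank}
Let $\mathcal{A}\subset\bZ^n$ be a set of vectors of the form $\bu_i+\bu_j$,
where $i=j$ is allowed. If $\mathcal{A}$ has rank less than $n$, then it is
orthogonal to a nonzero $\eps\in\{0,1,-1\}^n$. If $\mathcal{A}$ has rank $n$
and the graph with the edges $\{i,j\}$ is connected, then $\mathcal{A}$
generates the lattice of all integral vectors with even sum.
\end{lem}

\begin{proof}
A vector orthogonal to $\mathcal{A}$ changes sign along every edge. If a
nonzero one exists, then some component of the graph is bipartite, possibly a
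single vertex. Take $\eps=\pm1$ on this component and $\eps=0$ elsewhere.

In the second case the graph is connected and not bipartite. Any two vertices
$i$ and $j$ are then joined by walks of both parities. Alternating sums along
these walks give $\bu_i+\bu_j$ and $\bu_i-\bu_j$.
\end{proof}

\begin{lem}
\label{lem:round}
There is $L=L(g,n)\ge100$ with the following property. Let $b$ be $L$-generic,
and let $\Gam$ be a ribbon graph of type $(g,n)$, not necessarily trivalent,
that supports $b$. Then $A_\Gam$ has rank $n$. Moreover, for every
$b'\in\bZ^n$ with even sum and $\max_i|b_i'-b_i|\le100$, there is an integral
metric $\ell\ge100$ with $A_\Gam\ell=b'$.
\end{lem}

\begin{proof}
There are finitely many graphs of type $(g,n)$, so we may fix one and write
$A=A_\Gam$. Since $b$ is in the image of $A$, the rank is $n$ by
Lemma~\ref{lem:rank}. By the same lemma, each facet of the cone spanned by the
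columns lies in a hyperplane $\eps^\perp$. This cone contains $b$, and
therefore contains the Euclidean ball of radius $L/\sqrt n$ around $b$.

Only finitely many integral vectors with even sum have the form $A\delta$ with
all $0\le\delta_e<1$. By Lemma~\ref{lem:rank}, each of them equals $A\delta'$
for an integral vector $\delta'$. Let $r$ bound the absolute values of the
entries of the chosen vectors $\delta'$.

If $L$ is large, the ball above contains $b'-(101+r)A(1,\dots,1)$. So there is
a real solution $\ell_0\ge101+r$ of $A\ell_0=b'$. Write
$\ell_0=\lfloor\ell_0\rfloor+\delta$. Then $A\delta=b'-A\lfloor\ell_0\rfloor$
is integral with even sum, and $\ell=\lfloor\ell_0\rfloor+\delta'$ has the
required properties.
\end{proof}

\end{document}
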